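\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\def\bZ{\mathbb{Z}}
\def\bR{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}

\begin{document}

\title[Horseshoes via rescaled charts]{Horseshoes for hyperbolic measures\\ via rescaled Lyapunov charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gelfert's version of Katok's horseshoe theorem. One argument covers both $C^{1+\alpha}$ diffeomorphisms and $C^1$ diffeomorphisms with a dominated splitting. In either case a scalar rescaling yields charts in which the dynamics is uniformly hyperbolic, and the horseshoe then comes from the contraction principle.
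\end{abstract}

\keywords{Hyperbolic measures, horseshoes, Lyapunov charts, dominated splitting, pressure}
\subjclass[2020]{37D25, 37D30, 37D35, 37C50}
\maketitle

\section{Introduction}

Let $f$ be a $C^1$ diffeomorphism of a $d$-dimensional Riemannian manifold $M$ without boundary, and let $\mu$ be an ergodic invariant Borel probability measure with compact support $\Lambda$ and entropy $h_\mu(f)>0$. Suppose that $\mu$ is \emph{hyperbolic}: its Lyapunov exponents are nonzero and both signs occur. Write $E^s$ and $E^u$ for the sums of the Oseledets spaces with negative and with positive exponents. A compact invariant set is \emph{basic} if it is hyperbolic and locally maximal. We work under either of the following hypotheses.
\begin{itemize}
\item[(A1)] $f$ is $C^{1+\alpha}$ for some $\alpha\in(0,1]$.
\item[(A2)] $E^s\oplus E^u$ agrees almost everywhere with a \emph{dominated splitting} over $\Lambda$. This means a continuous $df$-invariant splitting, denoted by the same letters, such that for some $N_0\ge1$ we have $\|df^{N_0}v\|\le\frac12\|df^{N_0}w\|$ for all $x\in\Lambda$ and all unit vectors $v\in E^s_x$, $w\in E^u_x$.
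\end{itemize}
Fix a metric $d_*$ for the weak$\ast$ topology on the invariant probability measures. Continuous functions on $M$ carry the topology of uniform convergence on compact sets, and $\Jac$ denotes the absolute value of the Jacobian.

\begin{theorem}\label{t:main}
Assume (A1) or (A2). Let $h\in(0,h_\mu(f)]$, let $r>0$, and let $\Phi$ be a compact family of continuous functions on $M$. Then there are $m\ge1$ and $\Gamma\subset M$ such that, with $\widehat\Gamma=\Gamma\cup f(\Gamma)\cup\dots\cup f^{m-1}(\Gamma)$,
\begin{itemize}
\item[i)] $\Gamma$ is a basic set of $f^m$, on which $f^m$ is conjugate to a full shift and hence topologically mixing;
\item[ii)] $\widehat\Gamma$ lies in the $r$-neighborhood of $\Lambda$;
\item[iii)] every $f$-invariant probability measure $\nu$ on $\widehat\Gamma$ has $d_*(\nu,\mu)<r$;
\item[iv)] $\lvert h_{\rm top}(f|_{\widehat\Gamma})-h\rvert<r$;
\item[v)] the topological pressure of every $\varphi\in\Phi$ satisfies
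\[
\Big\lvert P(\varphi,f|_{\widehat\Gamma})-\Big(h+\int\varphi\,d\mu\Big)\Big\rvert<r;
\]
\item[vi)] the unstable space $E^u_y$ of every $y\in\Gamma$ satisfies
\[
\Big\lvert\frac1m\log\Jac df^m|_{E^u_y}-\int\log\Jac df|_{E^u}\,d\mu\Big\rvert<r.
\]
\end{itemize}
\end{theorem}

\begin{remark*}
This is Gelfert's theorem~\cite[Theorem 1]{Gel}. We have made explicit two conventions used in her proof: $\Lambda$ is compact, and the dominated splitting is the stable/unstable one.

The statement of v) in~\cite{Gel} places ``every continuous $\varphi$'' after the choice of $\Gamma$, and this order has to be corrected. Otherwise, applying v) to $t\varphi$ for all $t\in\bR$ and using the variational principle, we would find that $\mu$ is the only invariant measure on $\widehat\Gamma$, although $\widehat\Gamma$ contains periodic orbits. All potentials can still be treated at once in the limit: by ii)--iv) and the variational principle, sets $\widehat\Gamma_n$ obtained for $r_n\to0$ satisfy $P(\varphi,f|_{\widehat\Gamma_n})\to h+\int\varphi\,d\mu$ for every continuous $\varphi$.
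\end{remark*}

Under (A1) the theorem goes back to Katok~\cite{Kat} and to Katok and Mendoza~\cite[Supplement]{KH}, who use admissible manifolds and rectangles in Pesin's Lyapunov charts. Avila, Crovisier, and Wilkinson~\cite[Section 8]{ACW} obtain the horseshoe by combining Pesin's theorem on charts with a shadowing theorem for sequences of maps. Their proof is the closest to ours, and we adopt its plan of shadowing in charts.

The $C^1$ case has been handled with separate tools. Gelfert~\cite{Gel} builds rectangles from the fake foliations of Burns and Wilkinson~\cite{BW}. Wang, Zou, and Cao~\cite{WZC} start from her rectangles and, as~\cite{ACW} does under (A1), also approximate the individual exponents when the full Oseledets splitting is dominated. Sun and Tian~\cite{ST} rely on Liao's shadowing lemma. Cao, Mi, and Zou~\cite{CMZ} replace domination by a continuous invariant splitting on a neighborhood of $\Lambda$, and develop a theory of ``resonance blocks'' for that setting.

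Our simplification is that Lyapunov charts exist under (A2) as well, by the same construction as under (A1). H\"older continuity of $df$ is normally needed because the unbounded distortion of the charts multiplies the nonlinearity of $f$. A scalar factor, however, causes no distortion, and under (A2) all the nonuniformity can be put into such a factor. Lemma~\ref{l:scale} gives this factor by an explicit formula, and under (A1) the same formula gives the size of the charts. The remaining steps are short too. Hyperbolicity of a transition between two charts is an open condition, which replaces Pesin blocks and their finite covers. Choosing the return time before the separated set removes the need for uniform recurrence estimates. No invariant manifolds, graph transforms, or foliations appear. Besides elementary properties of entropy, we quote only the theorems of Birkhoff, Oseledets, and Brin--Katok and the variational principle.

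Several ingredients are borrowed. For constant rates, Lemma~\ref{l:scale} is a form of the tempering kernel lemma~\cite[Supplement]{KH}. For variable rates it is a measurable analogue of Liao's rescaling of finite quasi-hyperbolic orbit segments~\cite{Lia} (see Gan~\cite{Gan}). The norms in Lemma~\ref{l:charts} are Pesin's, with variable rates in the spirit of Gourmelon~\cite{Gou}. A measurable adapted metric of bounded distortion on a single bundle appears in Abdenur, Bonatti, and Crovisier~\cite[Proposition 8.2]{ABC}. Lemma~\ref{l:shadow} is classical (compare~\cite{KH,Pil}), and we include its proof.

Section~\ref{s:prelim} constructs the charts and proves the shadowing lemma. Section~\ref{s:proof} deduces Theorem~\ref{t:main} without distinguishing between (A1) and (A2).

\section{Preliminaries}\label{s:prelim}

\subsection{Lyapunov exponents and entropy}

Put $S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ f^j$. The Oseledets theorem gives $\chi>0$ and an invariant set $X\subset\Lambda$ of full measure on which $E^s\oplus E^u$ is measurable and $df$-invariant, has constant dimensions $d_s,d_u$, and satisfies
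\begin{equation}\label{e:osel}
\lim_{n\to\infty}\frac1n\log\|df^n|_{E^s_x}\|\le-\chi,\qquad
\lim_{n\to\infty}\frac1n\log\|df^{-n}|_{E^u_x}\|\le-\chi.
\end{equation}
Let $\pi^s_x,\pi^u_x$ be the projections of this splitting. We remove invariant null sets from $X$ without further mention.

Let $B_n(x,\varepsilon)=\{y:\dist(f^jx,f^jy)\le\varepsilon\text{ for }0\le j<n\}$. A set is \emph{$(n,\varepsilon)$-separated} if $y\notin B_n(x,\varepsilon)$ for any two distinct points $x,y$ of it. The Brin--Katok theorem~\cite{BK}, applied to $f|_\Lambda$, states that
\begin{equation}\label{e:BK}
\lim_{\varepsilon\to0}\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,\varepsilon))=h_\mu(f)\quad\text{for almost every }x.
\end{equation}
The variational principle~\cite{Wal} states that the pressure of a continuous $\varphi$ on a compact invariant set is the supremum of $h_\nu(f)+\int\varphi\,d\nu$ over the invariant probability measures $\nu$ on that set. For $\varphi=0$ this is the topological entropy.

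\subsection{Rescaling along orbits}

\begin{lemma}\label{l:scale}
Let $a\le b$ be bounded measurable functions with $\int a\,d\mu<0<\int b\,d\mu$. Let $q\colon X\to\bR$ be measurable with $q\circ f-q$ bounded. Then there is a finite measurable function $\sigma\ge q$ such that, almost everywhere,
\begin{equation}\label{e:scale}
a\le\sigma-\sigma\circ f\le b.
\end{equation}
\end{lemma}

\begin{proof}
By the Birkhoff theorem, $(q\circ f^{\pm n}-q)/n$ converges almost everywhere. The limit is $0$ because $q\circ f^{\pm n}$ has the same distribution as $q$. Also $S_na/n\to\int a\,d\mu<0$ and $(S_nb)\circ f^{-n}/n\to\int b\,d\mu>0$. Hence
\[
\sigma_+=\sup_{n\ge0}\,(q\circ f^n+S_na),\qquad
\sigma_-=\sup_{n\ge0}\,(q-S_nb)\circ f^{-n}
\]
are finite almost everywhere. Both are at least $q$, and
\[
\sigma_+=\max\{q,\ \sigma_+\circ f+a\},\qquad
\sigma_-\circ f=\max\{q\circ f,\ \sigma_--b\}.
\]
So $\sigma=\max\{\sigma_+,\sigma_-\}$ satisfies
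\[
\sigma=\max\{\sigma_+\circ f+a,\ \sigma_-\},\qquad
\sigma\circ f=\max\{\sigma_+\circ f,\ \sigma_--b\}.
\]
Corresponding entries of these two maxima differ by $a$ and by $b$. Since $a\le b$, this gives~\eqref{e:scale}.
\end{proof}

\subsection{Rates separating the two bundles}

\begin{lemma}\label{l:rates}
There are $\lambda>0$, functions $a,b$ as in Lemma~\ref{l:scale}, and a measurable $K\colon X\to[1,\infty)$ with $\log K\circ f-\log K$ bounded, such that for $x\in X$ and $n\ge0$
\begin{equation}\label{e:rates}
\begin{split}
\|df^n\pi^s_x\|&\le K(x)\,e^{S_na(x)-2\lambda n},\\
\|df^{-n}\pi^u_x\|&\le K(x)\,e^{-S_nb(f^{-n}x)-2\lambda n}.
\end{split}
\end{equation}
Under (A2), $K$ can be taken constant.
\end{lemma}

\begin{proof}
Let $\ell$ be an upper bound for $\log\|df^{\pm1}\|$ on $\Lambda$.

Under (A1), take $b=-a=\lambda=\chi/4$ and
\[
K(x)=\sup_{n\ge0}e^{3\lambda n}\max\{\|df^n\pi^s_x\|,\|df^{-n}\pi^u_x\|\},
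\]
which is finite by~\eqref{e:osel}. Passing from $x$ to $fx$ composes each of these operators with $df$ on the left and $df^{-1}$ on the right. Thus $\lvert\log K\circ f-\log K\rvert\le2\ell$.

Under (A2), put $g^s_n(x)=\log\|df^n|_{E^s_x}\|$ and $g^u_n(x)=\log\|(df^n|_{E^u_x})^{-1}\|$. By~\eqref{e:osel}, invariance of $\mu$, and bounded convergence, both have negative integral for large $n$. Fix such a value $n=N$ that is a multiple of $N_0$. Domination gives $g^s_N+g^u_N\le-\log2$. So for small $\lambda>0$ the functions
\[
a=g^s_N/N+2\lambda,\qquad b=-g^u_N/N-2\lambda
\]
satisfy $a\le b$ and $\int a\,d\mu<0<\int b\,d\mu$.

Each sequence $g=g^s,g^u$ satisfies $g_0=0$, $g_{n+k}\le g_n+g_k\circ f^n$, and $|g_{n+1}-g_n|\le\ell$. Given $0\le i<N$, cut the time interval $[0,n)$ at the times congruent to $i$ modulo $N$, and complete the last block to length $N$. The initial piece and the completion each cost at most $N\ell$, so
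\[
g_n\le2N\ell+\sum_{0\le j<n,\ j\equiv i\ (\mathrm{mod}\ N)}g_N\circ f^j.
\]
Averaging over $i$ gives $g_n\le2N\ell+S_ng_N/N$. The projections are continuous on $\Lambda$, hence bounded, and~\eqref{e:rates} follows with a constant $K$.
\end{proof}

\subsection{Uniformly hyperbolic charts}\label{s:charts}

Write $v=(v^s,v^u)\in\bR^{d_s}\times\bR^{d_u}=\bR^d$. We use the norm $|v|=\max\{|v^s|,|v^u|\}$, with Euclidean norms on the factors, and denote its closed unit ball by $Q$. Put $\kappa=e^{-\lambda}$ and let $\eta>0$ satisfy
\begin{equation}\label{e:theta}
\theta:=\kappa+2\eta<1.
\end{equation}
A $C^1$ embedding $F\colon Q\to\bR^d$ is \emph{$\eta$-hyperbolic} if there is a block diagonal linear map $A=A^s\oplus A^u$, called a \emph{model} of $F$, with
\[
\|A^s\|\le\kappa,\quad\|(A^u)^{-1}\|\le\kappa,\quad|F(0)|<\eta,\quad\max_{v\in Q}\|dF_v-A\|<\eta.
\]

Fix $\rho>0$ such that, for all $x\in\Lambda$, $\exp_x$ maps the open $\rho$-ball in $T_xM$ diffeomorphically onto $B(x,\rho)$ with $\|(d\exp_x)^{\pm1}\|\le2$. A \emph{frame} at $x\in\Lambda$ is a linear isomorphism $C\colon\bR^d\to T_xM$ with $\|C\|<\rho$. Its \emph{chart} is $\psi_C=\exp_x\circ\,C$, defined on $\{v:\|Cv\|<\rho\}\supset Q$. Frames form an open subset of a vector bundle over $\Lambda$, hence a locally compact, second countable space.

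Let $\cO$ be the set of pairs of frames $(C,C')$ for which $\psi_{C'}^{-1}\circ f\circ\psi_C$ is defined on $Q$ and is $\eta$-hyperbolic. Being defined on the compact set $Q$ is an open condition, and this map depends continuously on $(C,C')$ in the $C^1$ topology. Keeping the model fixed, we see that \emph{$\cO$ is open}.

\begin{lemma}\label{l:charts}
Given $\varepsilon>0$ and $\eta$ as in~\eqref{e:theta}, there is a measurable family of frames $C_x$ at $x\in X$, with charts $\psi_x$, such that $\|C_x\|<\varepsilon$, $C_x(\{0\}\times\bR^{d_u})=E^u_x$, and
\[
F_x=\psi_{fx}^{-1}\circ f\circ\psi_x
\]
is $\eta$-hyperbolic on $Q$ with model $A_x=C_{fx}^{-1}\,df_x\,C_x$. In particular $(C_x,C_{fx})\in\cO$.
\end{lemma}

\begin{proof}
Take $a,b,K$ from Lemma~\ref{l:rates}, and put $\alpha=1$ under (A2). Let $\sigma$ be given by Lemma~\ref{l:scale} for $q=t+\alpha^{-1}\log K$, where the constant $t$ will be large. Define Euclidean norms on the two bundles by
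\begin{align*}
|v|_x^2&=e^{2\sigma(x)}\sum_{n\ge0}e^{2\lambda n-2S_na(x)}\|df^nv\|^2&&(v\in E^s_x),\\
|w|_x^2&=e^{2\sigma(x)}\sum_{n\ge0}e^{2\lambda n+2S_nb(f^{-n}x)}\|df^{-n}w\|^2&&(w\in E^u_x).
\end{align*}
The series converge by~\eqref{e:rates}. Shifting the index and using~\eqref{e:scale}, we get
\begin{align*}
|df\,v|_{fx}&\le e^{\sigma(fx)-\sigma(x)+a(x)-\lambda}|v|_x\le\kappa|v|_x,\\
|df\,w|_{fx}&\ge e^{\sigma(fx)-\sigma(x)+b(x)+\lambda}|w|_x\ge\kappa^{-1}|w|_x.
\end{align*}
By the Gram--Schmidt process, choose $C_x$ measurably so that it maps the two factors of $\bR^d$ isometrically onto $E^s_x$ and $E^u_x$ with these norms. Then $A_x$ is block diagonal with $\|A_x^s\|\le\kappa$ and $\|(A^u_x)^{-1}\|\le\kappa$.

The terms $n=0$ of the series, and~\eqref{e:rates}, give respectively
\[
\|C_x\|\le2e^{-\sigma(x)}\le2e^{-t}K(x)^{-1/\alpha},\qquad
\|C_x^{-1}\|\le(1-\kappa^2)^{-1/2}K(x)e^{\sigma(x)}.
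\]
So for large $t$ each $C_x$ is a frame of norm less than $\varepsilon$, and $F_x$ is defined on $Q$, with $F_x(0)=0$. Since $\sigma\circ f-\sigma\le-a$ and $K\circ f/K$ is bounded, we also have
\[
\|C_{fx}^{-1}\|\,\|C_x\|\le cK(x)
\]
with $c$ independent of $x$ and $t$.

For small $\tau$ let $\omega(\tau)$ be the supremum of $\|d(\exp_{fx}^{-1}\circ f\circ\exp_x)_\xi-df_x\|$ over $x\in\Lambda$ and $\xi\in T_xM$ with $\|\xi\|\le\tau$. For $v\in Q$,
\[
\|(dF_x)_v-A_x\|\le cK(x)\,\omega\big(2e^{-t}K(x)^{-1/\alpha}\big).
\]
Under (A1) we have $\omega(\tau)=O(\tau^\alpha)$, so $K(x)$ cancels. Under (A2), $K$ is constant and $\omega(\tau)\to0$ as $\tau\to0$. In both cases the right side tends to $0$ uniformly in $x$ as $t\to\infty$.
\end{proof}

\subsection{Shadowing in charts}

Consider the cones $\cC^u=\{|w^s|\le|w^u|\}$ and $\cC^s=\{|w^u|\le|w^s|\}$. Call a $d_u$-dimensional subspace contained in $\cC^u$ an \emph{unstable plane}. The projection $w\mapsto w^u$ identifies such a plane isometrically with Euclidean $\bR^{d_u}$, and we compute Jacobians between unstable planes accordingly.

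\begin{lemma}\label{l:shadow}
Let $F_i$, $i\in\bZ$, be $\eta$-hyperbolic maps with models $A_i$.
\begin{itemize}
\item[1.] There is exactly one sequence $(v_i)\in Q^\bZ$ with $F_i(v_i)=v_{i+1}$ for all $i$. All its terms lie in $\inte Q$.
\item[2.] Every derivative $D=(dF_i)_v$, $v\in Q$, maps each unstable plane $V$ to an unstable plane, and $\big|\log\Jac D|_V-\log\lvert\det A_i^u\rvert\big|\le2d\eta$.
\item[3.] There are splittings $\bR^d=V^s_i\oplus V^u_i$, invariant under the maps $D_i=(dF_i)_{v_i}$, such that $V^u_i$ is an unstable plane, $\|D_i|_{V^s_i}\|\le\theta$, and $\|(D_i|_{V^u_i})^{-1}\|\le\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
1. The maps $H_i=F_i-A_i$ are $\eta$-Lipschitz. The sequences in question are the fixed points of the map $T$ defined on $Q^\bZ$ by
\[
(Tv)_i=\Big(F^s_{i-1}(v_{i-1}),\ (A_i^u)^{-1}\big(v^u_{i+1}-H^u_i(v_i)\big)\Big).
\]
In the supremum norm, $T$ is $(\kappa+\eta)$-Lipschitz and $|T0|\le\eta$. So $T$ is a contraction of $Q^\bZ$ into $(\theta Q)^\bZ$.

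2. Since $\kappa^{-1}-\eta\ge\theta^{-1}$, we have
\begin{equation}\label{e:cones}
|(Dw)^s|\le\theta|w|\ \text{ for all }w,\qquad
|(Dw)^u|\ge\theta^{-1}|w|\ \text{ for }w\in\cC^u.
\end{equation}
Hence $D\cC^u\subset\cC^u$. Under the identifications above, $D|_V=A^u_i(I+\Delta)$ with $\|\Delta\|\le\eta<1/2$. The singular values of $I+\Delta$ lie in $[1-\eta,1+\eta]$, which gives the estimate.

3. If $w\ne0$ and $Dw\in\cC^s$, then~\eqref{e:cones} gives $|Dw|\le\theta|w|$ and hence $w\notin\cC^u$. Thus $D^{-1}\cC^s\subset\cC^s$. Let $V^u_0$ and $V^s_0$ be limit points, as $n\to\infty$, of the subspaces
\[
D_{-1}\cdots D_{-n}(\{0\}\times\bR^{d_u})\quad\text{and}\quad(D_{n-1}\cdots D_0)^{-1}(\bR^{d_s}\times\{0\}).
\]
Define $V^u_i,V^s_i$ for all $i$ by invariance. As the cones are closed, $V^u_i\subset\cC^u$ and $V^s_i\subset\cC^s$. Now~\eqref{e:cones} gives the two norm bounds. They force $V^s_i\cap V^u_i=\{0\}$, so the subspaces are complementary.
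\end{proof}

\section{Proof of the theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix a compact neighborhood $W$ of $\Lambda$. Since $\Phi$ is totally bounded in $C(W)$, the conditions
\begin{equation}\label{e:nbhd}
d_*(\nu,\mu)<r,\qquad\sup_{\varphi\in\Phi}\Big|\int\varphi\,d\nu-\int\varphi\,d\mu\Big|<\frac r2
\end{equation}
hold on a weak$\ast$ neighborhood of $\mu$ among the invariant probability measures on $W$. Choose a finite set $\Phi_0\subset C(W)$ and $0<\delta<\min\{r,h\}/4$ such that~\eqref{e:nbhd} holds whenever $|\int\varphi\,d\nu-\int\varphi\,d\mu|\le2\delta$ for all $\varphi\in\Phi_0$. Put $J=\log\Jac df|_{E^u}$, a bounded measurable function on $X$.

\smallskip\noindent\emph{Typical points.}
Take $\varepsilon\in(0,r)$ so small that $x\in\Lambda$ and $\dist(x,y)\le\varepsilon$ imply $y\in W$ and $|\varphi(x)-\varphi(y)|\le\delta$ for $\varphi\in\Phi_0$. After decreasing $\varepsilon$, we obtain from~\eqref{e:BK} and the Birkhoff theorem a set $G\subset X$ of positive measure and a number $n_0$ such that, for $x\in G$ and $n\ge n_0$,
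\begin{gather}
\mu(B_n(x,2\varepsilon))\le e^{-n(h-\delta)},\label{e:ball}\\
\Big|\frac1nS_n\varphi(x)-\int\varphi\,d\mu\Big|\le\delta\quad\text{for }\varphi\in\Phi_0\cup\{J\}.\label{e:birk}
\end{gather}
Fix $\eta$ satisfying~\eqref{e:theta} and $2d\eta\le\delta$, and take the charts of Lemma~\ref{l:charts}.

The open set $\cO$ is a countable union of products $U\times U'$ of relatively compact open sets of frames. It contains $(C_{f^{-1}x},C_x)$ for all $x\in X$. So for one of these products the set
\[
Y=\{x\in G:\ C_{f^{-1}x}\in U,\ C_x\in U'\}
\]
has positive measure. By construction,
\begin{equation}\label{e:jump}
(C_{f^{-1}x},C_{x'})\in\cO\quad\text{for all }x,x'\in Y.
\end{equation}
As $U'$ is relatively compact, there is $L\ge1$ such that $\|(d\psi_x)^{\pm1}\|\le L$ on the whole domain of $\psi_x$, for all $x\in Y$.

\smallskip\noindent\emph{The alphabet.}
By ergodicity, the Ces\`aro averages of $\mu(Y\cap f^{-n}Y)$ tend to $\mu(Y)^2$. We can therefore fix $m\ge n_0$ with
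\[
\mu(Y\cap f^{-m}Y)\ge e^{-m\delta},\qquad m\delta\ge\max\{\log2,\ 4d\log L\}.
\]
Take a maximal $(m,2\varepsilon)$-separated subset of $Y\cap f^{-m}Y$. The sets $B_m(x,2\varepsilon)$ around its points cover $Y\cap f^{-m}Y$, so by~\eqref{e:ball} it has at least $e^{m(h-2\delta)}$ points. Keep exactly $\lceil e^{m(h-2\delta)}\rceil\ge2$ of them and call this set $E$. Then
\begin{equation}\label{e:card}
h-2\delta\le\frac1m\log\card E\le h.
\end{equation}

\smallskip\noindent\emph{The horseshoe.}
For $x\in E$ let
\[
R_x=\bigcap_{j=0}^{m-1}f^{-j}\big(\psi_{f^jx}(Q)\big)\subset B_m(x,\varepsilon).
\]
These compact sets are pairwise disjoint, because $E$ is $(m,2\varepsilon)$-separated. Define
\[
R=\bigcup_{x\in E}R_x,\qquad\Gamma=\bigcap_{k\in\bZ}f^{-km}(R).
\]
The set $\Gamma$ is compact and $f^m$-invariant, and ii) holds since $\varepsilon<r$.

Given $(x_k)\in E^\bZ$, put $z_{km+j}=f^jx_k$ for $0\le j<m$. Every map $F_i=\psi_{z_{i+1}}^{-1}\circ f\circ\psi_{z_i}$ is $\eta$-hyperbolic. Within a block this is Lemma~\ref{l:charts}. Between blocks it is~\eqref{e:jump}, applied to the points $f^mx_k$ and $x_{k+1}$ of $Y$.

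A point $y$ satisfies $f^{km}y\in R_{x_k}$ for all $k$ if and only if $f^iy=\psi_{z_i}(v_i)$ for all $i$, for some $(v_i)\in Q^\bZ$. Such points correspond exactly to the solutions of $F_i(v_i)=v_{i+1}$ in $Q^\bZ$. By Lemma~\ref{l:shadow}(1) there is exactly one such $y$, and $y\in\inte R_{x_0}$. Thus the itinerary map $\Gamma\to E^\bZ$ is a continuous bijection between compact spaces, and it conjugates $f^m|_\Gamma$ to the full shift. Moreover $\Gamma\subset\inte R$, so $\Gamma$ is locally maximal.

Let $E^s_y\oplus E^u_y$ be the image under $(d\psi_{z_0})_{v_0}$ of the splitting $V^s_0\oplus V^u_0$ from Lemma~\ref{l:shadow}(3). Only finitely many charts occur in the construction. Hence, up to a uniform constant, $df^n$ contracts $E^s_y$ by $\theta^n$ and expands $E^u_y$ by $\theta^{-n}$, and $df^{-n}$ does the reverse. In particular these spaces consist of the vectors with bounded forward, respectively backward, orbit, so they are $df^m$-invariant. Thus $\Gamma$ is hyperbolic, and i) is proved.

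\smallskip\noindent\emph{Measures, entropy, and pressure.}
By~\eqref{e:birk} and the choice of $\varepsilon$,
\[
\Big|\frac1mS_m\varphi(y)-\int\varphi\,d\mu\Big|\le2\delta\quad\text{for }y\in\Gamma,\ \varphi\in\Phi_0.
\]
After fewer than $m$ steps, every forward orbit in $\widehat\Gamma$ is a concatenation of such segments of length $m$. By the Birkhoff theorem, every invariant probability measure $\nu$ on $\widehat\Gamma$ then has $|\int\varphi\,d\nu-\int\varphi\,d\mu|\le2\delta$ for $\varphi\in\Phi_0$. So $\nu$ satisfies~\eqref{e:nbhd}, which proves iii).

The set $\widehat\Gamma$ is a finite union of compact $f^m$-invariant sets, on each of which $f^m$ is conjugate to the shift on $E^\bZ$. Hence $h_{\rm top}(f|_{\widehat\Gamma})=\frac1m\log\card E$, and~\eqref{e:card} gives iv). By the variational principle and~\eqref{e:nbhd}, the pressure of $\varphi\in\Phi$ differs from $h_{\rm top}(f|_{\widehat\Gamma})+\int\varphi\,d\mu$ by at most $r/2$. Since $2\delta<r/2$, this and~\eqref{e:card} give v).

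\smallskip\noindent\emph{The unstable Jacobian.}
Let $y\in\Gamma\cap R_x$, with $(v_i)$ as above. Near $v_0$ we have
\[
f^m\circ\psi_x=\psi_{f^mx}\circ F_{f^{m-1}x}\circ\dots\circ F_x .
\]
Differentiate at $v_0$ along the unstable plane $V^u_0$, and apply Lemma~\ref{l:shadow}(2) to each map $F_{f^jx}$ at $v_j\in Q$. Since $x,f^mx\in Y$, each of the two outer charts changes the logarithm of the Jacobian by at most $d\log L$. With $\Sigma=\sum_{j=0}^{m-1}\log\lvert\det A^u_{f^jx}\rvert$ we get
\[
\big|\log\Jac df^m|_{E^u_y}-\Sigma\big|\le2d\eta m+2d\log L.
\]
Likewise, $df^m_x\,C_x=C_{f^mx}A_{f^{m-1}x}\cdots A_x$ gives $|S_mJ(x)-\Sigma|\le2d\log L$. Together with~\eqref{e:birk}, these estimates yield
\[
\Big|\frac1m\log\Jac df^m|_{E^u_y}-\int J\,d\mu\Big|\le2d\eta+\frac{4d\log L}m+\delta\le3\delta<r.
\]
This is vi).
\end{proof}

\end{document}
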